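\documentclass[a4paper,10pt,leqno]{amsart}
\usepackage{amssymb,enumerate,hyperref}

\title[$K$-(co-)homology of classifying spaces via an Adams operation]
{Topological $K$-(co-)homology of classifying spaces via an Adams operation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\makeatletter\let\c@equation\c@theorem\makeatother
\renewcommand{\theequation}{\thetheorem}

\newcommand{\IC}{{\mathbb C}}
\newcommand{\IF}{{\mathbb F}}
\newcommand{\IQ}{{\mathbb Q}}
\newcommand{\IR}{{\mathbb R}}
\newcommand{\IZ}{{\mathbb Z}}
\newcommand{\calp}{{\mathcal P}}
\newcommand{\cald}{{\mathcal D}}
\newcommand{\call}{{\mathcal L}}
\newcommand{\wK}{\widetilde{K}}
\newcommand{\wH}{\widetilde{H}}
\newcommand{\uE}{\underline{E}}
\DeclareMathOperator{\con}{con}
\DeclareMathOperator{\ext}{ext}
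\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\begin{abstract}
Let a discrete group $G$ act properly and cocompactly on an acyclic complex.
We give a short proof of the theorem of Joachim and L\"uck which describes
$K^*(BG)$ and $K_*(BG)$ up to finite groups. One Adams operation takes the
place of the equivariant Chern character, and homology follows from cohomology
by Pontryagin duality. The exponents in the theorem are given by the $p$-adic
cohomology of centralizers. The original statement uses rational cohomology
instead. We determine exactly when this gives the same answer, as it does if
$\uE G$ has a finite model, and show by an example that the correction is
necessary in general.
\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}

The aim of this paper is a simple proof of the computation, due to Joachim and
L\"uck~\cite[Theorem~0.1]{JL}, of the topological $K$-theory and $K$-homology
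of the classifying space $BG$ of a discrete group $G$. We treat the Borel
construction $EG\times_G X$ of any finite proper $G$-$CW$-complex $X$, that
is, one with finitely many orbits of cells and finite isotropy groups. Here we
state the result for acyclic $X$.

We write $\IZ_p$ and $\IQ_p$ for the $p$-adic integers and numbers,
$\IZ_{(p)}$ for the localization of $\IZ$ at $p$, and $\IZ/p^\infty$ for
$\IZ[1/p]/\IZ$. Homology has integral coefficients unless others are named.
The set $\con_p(G)$ consists of the conjugacy classes $(g)$ of elements
$g\neq 1$ of $p$-power order, $C_g$ is the centralizer of $g$ in $G$, and
$\calp(G)$ is the set of primes with $\con_p(G)\neq\emptyset$. For a set of
primes $\calp$ and an abelian group $M$ we abbreviate
$M\otimes\IZ[1/p:p\in\calp]$ to $M[1/\calp]$. The proof of the next theorem is
completed in Section~\ref{sec:classifying}.

\begin{theorem}[$K$-theory and $K$-homology of $BG$]\label{the:main}
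Let $X$ be a finite proper $G$-$CW$-complex with $\wH_*(X)=0$. Then the set
$\calp=\calp(G)$ and the numbers
\[
r_p^k(G):=\sum_{(g)\in\con_p(G)}\;\sum_{i\in\IZ}
\rk_{\IZ_p}H^{k+2i}(BC_g;\IZ_p)
\]
are finite, and the following holds for all $k\in\IZ$.
\begin{enumerate}
\item\label{main:coh}
There are finite abelian groups $A,B,C$, whose orders involve only primes in
$\calp$, and an exact sequence
\[
0\to A\to K^k(G\backslash X)\to K^k(BG)\to
B\times\prod_{p\in\calp}\IZ_p^{\,r_p^k(G)}\to C\to 0.
\]
\item\label{main:hom}
There are finite groups $A',B',C'$ of the same kind and an exact sequence
\[
0\to C'\to B'\times\bigoplus_{p\in\calp}(\IZ/p^\infty)^{r_p^{k+1}(G)}
\to K_k(BG)\to K_k(G\backslash X)\to A'\to 0.
\]
\item\label{main:inv}
There are isomorphisms
\begin{align*}
K^k(BG)[1/\calp]&\cong K^k(G\backslash X)[1/\calp]\times
\prod_{p\in\calp}\IQ_p^{\,r_p^k(G)},\\
K_k(BG)[1/\calp]&\cong K_k(G\backslash X)[1/\calp].
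\end{align*}
\item\label{main:rho}
We have
\[
r_p^k(G)\le\rho_p^k(G):=\sum_{(g)\in\con_p(G)}\;\sum_{i\in\IZ}
\dim_{\IQ}H^{k+2i}(BC_g;\IQ),
\]
with equality if and only if $H_{k+2i}(BC_g;\IZ_{(p)})$ is a finitely
generated $\IZ_{(p)}$-module for all $(g)\in\con_p(G)$ and $i\in\IZ$. Equality
holds if the fixed sets $X^g$ of these elements are $\IQ$-acyclic, and also if
the classifying space for proper actions $\uE G$ has a finite model.
\end{enumerate}
\end{theorem}

A finite model for $\uE G$ exists for hyperbolic groups, arithmetic groups,
mapping class groups and cocompact lattices in almost connected Lie groups;
references are collected in the introduction of~\cite{JL}.

Our hypotheses are those of~\cite[Theorem~0.1]{JL}, but there
assertions~\eqref{main:coh}--\eqref{main:inv} are stated with $\rho_p^k(G)$ in
place of $r_p^k(G)$. The exponents in any sequence as in~\eqref{main:hom} are
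determined by $G$, because they describe the maximal divisible subgroup of
$K_k(BG)$. So the original statement is true precisely when the two sets of
numbers agree, and Theorem~\ref{the:main} proves it in every such case. It is
not true in general. The following result is proved in
Section~\ref{sec:example}, which is not needed for Theorem~\ref{the:main}.

\begin{theorem}[The two exponents can differ]\label{the:example}
For each prime $p$ there are a group $G$ and a contractible finite proper
$G$-$CW$-complex such that $r_p^1(G)<\rho_p^1(G)$.
\end{theorem}

The step which fails in~\cite[Section~5]{JL} is the inference that the
$\IF_p$-acyclic complex $X^g$ is $\IQ$-acyclic. The homology of $X^g$ need not
be finitely generated. The formula in terms of fixed sets
in~\cite[Theorem~3.7]{JL} is not affected, and we reprove it.

Formulas of this type go back to Adem~\cite{Adem} for virtually torsionfree
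groups. L\"uck~\cite{Lueck} computed $K^*(BG)\otimes\IQ$ with an equivariant
Chern character, and this is how the exponents are found in~\cite{JL}. They
can also be read off from the work of L\"uck, Patchkoria and
Schwede~\cite{LPS}, who extend the character map of Hopkins, Kuhn and
Ravenel~\cite{HKR} to orbispaces.

We use only ordinary characters of finite groups. Filter the mapping cone of
$EG\times_GX\to G\backslash X$ by the skeleta of $X$, and let $N$ be a common
multiple of the orders of the isotropy groups. The Adams operation
$\psi^{N+1}$ fixes all their characters. Hence it acts on the non-zero rows of
the spectral sequence by distinct scalars, and the higher differentials are
torsion. This computes the $K$-theory of the cone, whose $K$-homology is the
Pontryagin dual. No Chern character, Mackey functors or pro-modules occur, and
the separate homological computation of~\cite[Section~4]{JL} and the
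comparison of exponents in~\cite[Lemma~5.4]{JL} become unnecessary. Apart from
textbook material we quote Atiyah's theorem for finite groups and the
non-equivariant universal coefficient theorem, both of which~\cite{JL} uses
too. The cocompletion and equivariant universal coefficient theorems
of~\cite{JL} are neither used nor reproved.

The plan of comparing $EG\times_GX$ with $G\backslash X$, the retraction used
for~\eqref{main:inv} and the appeal to Smith theory are taken from~\cite{JL}.
Killing differentials by weights of Adams operations is a classical device,
see for instance~\cite{Soule}. For equivariant $K$-theory of proper actions
the rational collapse is proved with a Chern character
in~\cite[Section~5]{LO}.


\section{Some preliminaries about finite groups}\label{sec:finite}

Fix an integer $N\ge1$ and put
$\Lambda=\varprojlim\IZ/N^m=\prod_{p\mid N}\IZ_p$. A finitely generated
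$\Lambda$-module $M$ has the form $B\times\prod_{p\mid N}\IZ_p^{\,r_p}$ with
$B$ finite and $B[1/N]=0$. Any additive map from a $\Lambda$-module to $M$ is
$\Lambda$-linear, since $\Lambda=\IZ+N^m\Lambda$ for all $m$ and
$\bigcap_mN^mM=0$. In particular we never have to compare two module
structures on $M$.

For $p\mid N$ choose a ring embedding $\IZ_p\subseteq\IC$. It makes $\IC$ a
flat $\Lambda$-module, and we write $T_p$ for the exact functor
$-\otimes_\Lambda\IC$. Thus $r_p=\dim_\IC T_pM$.

Let $H$ be a finite group and $I$ the augmentation ideal of its complex
representation ring $R(H)$. Atiyah's theorem~\cite{Atiyah} says that
$K^1(BH)=0$ and that $V\mapsto EH\times_HV$ induces an isomorphism of
topological groups $\varprojlim I/I^m\cong\wK^0(BH)$, where the target has the
skeletal topology. The next lemma is a known consequence,
compare~\cite[Theorem~0.3]{Lueck} and~\cite{HKR}. We include a direct proof.

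\begin{lemma}\label{lem:finite}
Suppose that $|H|$ divides $N$. Then $\wK^0(BH)$ is a finitely generated
$\Lambda$-module on which $\psi^{N+1}$ is the identity. For $p\mid N$, taking
characters gives an isomorphism, natural in $H$,
\[
T_p\wK^0(BH)\cong\map(\con_p(H),\IC).
\]
\end{lemma}

\begin{proof}
We identify representations with their characters. For $x\in I$ we have
$(\psi^{N+1}x)(h)=x(h^{N+1})=x(h)$. By continuity $\psi^{N+1}$ is the identity
on $\wK^0(BH)$.

For $x\in I$ we also have $|H|\,x=(|H|-\IC[H])\,x\in I^2$. So $I/I^m$ is a
finite group killed by a power of $N$, and is a quotient of the compact group
$I\otimes\Lambda$. Hence $I\otimes\Lambda\to\varprojlim I/I^m$ is onto. This
shows that $\wK^0(BH)$ is a finitely generated $\Lambda$-module, whose factor
at $p$ is $J/\bigcap_mJ^m$ for $J=I\otimes\IZ_p$.

Let $S\subseteq H$ be a Sylow $p$-subgroup. We claim that $\bigcap_mJ^m$ is
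the kernel of the restriction $J\to R(S)\otimes\IZ_p$. Let $\zeta$ be a
primitive $|S|$-th root of unity. On $S$ the elements of $J^m$ take values in
$(1-\zeta)^m\IZ_p[\zeta]$, and these ideals intersect in zero. Conversely, if
$x\in J$ vanishes on $S$, then $x\cdot\IC[H/S]=0$. Thus $x=xe=xe^m$ for all
$m$, where $e=1-[H:S]^{-1}\IC[H/S]\in J$. This proves the claim.

On applying $-\otimes_{\IZ_p}\IC$, the module $J$ becomes the space of class
functions vanishing at $1$, and the kernel of restriction becomes the space of
those vanishing on $S$. The quotient is $\map(\con_p(H),\IC)$.
\end{proof}


\section{Borel cohomology and homology}\label{sec:Borel}

In this section $X$ is any finite proper $G$-$CW$-complex. Let $N$ be the
least common multiple of the orders of its isotropy groups and $\calp(X)$ the
set of prime divisors of $N$.

Let $Q$ be the mapping cone of $EG\times_GX\to G\backslash X$, based at the
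cone point, and let $Q_s\subseteq Q$ be the corresponding cone for the
$s$-skeleton of $X$. The cone for an orbit $G/H$ is the suspension of $BH$, so
\begin{equation}\label{eq:layers}
Q_s/Q_{s-1}\simeq\bigvee_\sigma\Sigma^{s+1}BG_\sigma,
\end{equation}
where $\sigma$ runs through representatives of the orbits of $s$-cells. Call a
pointed $CW$-complex $Z$ an \emph{$N$-torsion space} if $\wH_*(Z)[1/N]=0$.
Since $|H|$ kills $\wH_*(BH)$, all $Q_s$ and $Q_s/Q_{s-1}$ are $N$-torsion
spaces, as are their suspensions.

\begin{lemma}\label{lem:dual}
For an $N$-torsion space $Z$ we have $\wK_k(Z)[1/N]=0$ and a natural
isomorphism
\[
\wK^{k+1}(Z)\cong\hom(\wK_k(Z),\IQ/\IZ).
\]
In particular $\wK^{k+1}(Z)$ is a $\Lambda$-module, naturally in $Z$.
\end{lemma}

\begin{proof}
The Atiyah--Hirzebruch spectral sequence for $K$-homology gives the first
claim. Anderson's universal coefficient theorem~\cite[(3.1)]{Yosimura}
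provides for every pointed $CW$-complex a natural exact sequence
\[
0\to\ext(\wK_k(Z),\IZ)\to\wK^{k+1}(Z)\to\hom(\wK_{k+1}(Z),\IZ)\to0.
\]
On torsion groups $\hom(-,\IZ)=0$ and $\ext(-,\IZ)=\hom(-,\IQ/\IZ)$. Finally,
$\Lambda$ acts naturally on every abelian group $M$ with $M[1/N]=0$.
\end{proof}

For a prime $p$ consider, as in~\cite{HKR}, the $G$-space
\[
\call_pX=\{(g,x)\in G\times X\mid g\ne1\text{ has $p$-power order},\ gx=x\},
\]
with action $a(g,x)=(aga^{-1},ax)$. We have
\[
G\backslash\call_pX=\coprod_{(g)\in\con_p(G)}C_g\backslash X^g
\qquad\text{and}\qquad G\backslash\call_p(G/H)=\con_p(H).
\]
So $G\backslash\call_pX$ is a finite $CW$-complex, in which the cells lying
over the orbit of $\sigma$ are indexed by $\con_p(G_\sigma)$. Put
\[
r_p^k(X):=\sum_{i\in\IZ}\dim_\IQ H^{k+2i}(G\backslash\call_pX;\IQ).
\]

\begin{theorem}[$K$-(co-)homology of the cone]\label{the:cone}
For each $k\in\IZ$ there is a finite abelian group $B$ with $B[1/N]=0$ such
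that
\[
\wK^{k+1}(Q)\cong B\times\prod_{p\mid N}\IZ_p^{\,r_p^k(X)},\qquad
\wK_k(Q)\cong B\times\bigoplus_{p\mid N}(\IZ/p^\infty)^{r_p^k(X)}.
\]
\end{theorem}

\begin{proof}
By~\eqref{eq:layers} the finite filtration of $Q$ gives a spectral sequence
\[
E_1^{s,t}=\wK^{s+t+1}(Q_s/Q_{s-1})=\prod_\sigma\wK^t(BG_\sigma)
\ \Longrightarrow\ \wK^{s+t+1}(Q).
\]
By Bott periodicity it suffices to work in very negative total degrees. There
every group in the exact couple is $\wK^0$ of an $N$-torsion space, and every
map is induced by a map in a Puppe sequence. So in this range the spectral
sequence is $\Lambda$-linear, and its differentials commute with $\psi^{N+1}$.
By Lemma~\ref{lem:finite} its terms, and hence $\wK^{k+1}(Q)$, are finitely
generated over $\Lambda$. Fix $p\mid N$. We have to compute
$\dim_\IC T_p\wK^{k+1}(Q)$.

The rows with odd $t$ vanish. For even $t$, Lemma~\ref{lem:finite} identifies
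$T_pE_1^{s,t}$ with $\prod_\sigma\map(\con_p(G_\sigma),\IC)$, which is the
group of cellular $s$-cochains of $G\backslash\call_pX$. It also identifies
$d_1$ with the cellular coboundary. Indeed, both are sums, weighted by the
incidence numbers of $X$, of the maps induced by the inclusions
$G_\tau\subseteq G_\sigma$ for incident cells, composed with conjugations to
the chosen representatives. Hence
\[
T_pE_2^{s,t}\cong H^s(G\backslash\call_pX;\IC)\qquad\text{for even }t.
\]

The operation $\psi^{N+1}$ is multiplicative, multiplies the Bott class by
$N+1$, and fixes $\wK^0(BG_\sigma)$. Therefore it acts on
$E_1^{s,-2j}=\prod_\sigma\wK^0(\Sigma^{2j}BG_\sigma)$ as multiplication by
$(N+1)^j$. A non-zero differential $d_n$ with $n\ge2$ joins two different even
rows, so it is killed by a non-zero integer $(N+1)^j-(N+1)^{j'}$. Thus
$T_pE_2=T_pE_\infty$, and $\dim_\IC T_p\wK^{k+1}(Q)=r_p^k(X)$. This gives the
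first isomorphism.

By Lemma~\ref{lem:dual} we now have a $\Lambda$-linear isomorphism from
$B\times\prod_p\IZ_p^{\,r_p^k(X)}$ onto the Pontryagin dual of the discrete
group $\wK_k(Q)$. It is continuous because $\Lambda$ acts continuously on the
dual, and so it is a homeomorphism by compactness. Pontryagin duality gives
the second isomorphism.
\end{proof}

\begin{theorem}[$K$-(co-)homology of the Borel construction]\label{the:Borel}
For every finite proper $G$-$CW$-complex $X$,
assertions~\eqref{main:coh}--\eqref{main:inv} of Theorem~\ref{the:main} hold
with $EG\times_GX$, $\calp(X)$, $r_p^k(X)$ in place of $BG$, $\calp(G)$,
$r_p^k(G)$.
\end{theorem}

\begin{proof}
Insert Theorem~\ref{the:cone} into the exact sequences of the cone,
\begin{gather*}
\wK^k(Q)\to K^k(G\backslash X)\to K^k(EG\times_GX)\to\wK^{k+1}(Q)
\to K^{k+1}(G\backslash X),\\
K_{k+1}(G\backslash X)\to\wK_{k+1}(Q)\to K_k(EG\times_GX)
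\to K_k(G\backslash X)\to\wK_k(Q).
\end{gather*}
Let $A,C$ and $C',A'$ be the images of the outer arrows. They are finitely
generated, because $G\backslash X$ is a finite complex. The groups $A,C$ are
quotients of $\Lambda$-modules, hence divisible by all primes not dividing
$N$. Every element of $A'$ or $C'$ is killed by a power of $N$. So all four
groups are finite, with orders involving only primes in $\calp(X)$. This
proves~\eqref{main:coh} and~\eqref{main:hom}.

Inverting $N$ gives the homological half of~\eqref{main:inv} and an exact
sequence
\[
0\to K^k(G\backslash X)[1/N]\to K^k(EG\times_GX)[1/N]\to
\prod_{p\mid N}\IQ_p^{\,r_p^k(X)}\to0.
\]
Since $\wH^*(Q;\IZ[1/N])=0$, obstruction theory gives $\wK^*(Q;\IZ[1/N])=0$.
Hence the sequence is split by the retraction induced by
\begin{multline*}
K^k(EG\times_GX)\to K^k(EG\times_GX;\IZ[1/N])\\
\cong K^k(G\backslash X;\IZ[1/N])\cong K^k(G\backslash X)[1/N],
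\end{multline*}
where the last step uses that $G\backslash X$ is finite.
\end{proof}

\begin{remark}[Other theories]
The cone also yields~\cite[Theorems~3.6 and~4.1]{JL}, which concern an
arbitrary spectrum $E$ and leave the exponents unspecified. Let $X$ be any
proper $G$-$CW$-complex and $\calp$ the set of primes dividing the order of
some isotropy group. Write $S(M)$ for the Moore spectrum of $M$. As $Q$ is
$\IZ[1/\calp]$-acyclic, the Bockstein sequence of $\IZ\subseteq\IZ[1/\calp]$
shows that $Q$ is stably the wedge of the spectra
$\Sigma^{-1}Q\wedge S(\IZ/p^\infty)$ for $p\in\calp$. The summand at $p$ has
no essential map to a spectrum on which $p$ is invertible, such as
$E\wedge S(\IZ_p/\IZ)$ or $E\wedge S(\IZ_l)$ for a prime $l\ne p$. Hence
\[
\widetilde E^k(Q)\cong\prod_{p\in\calp}\widetilde E^k(Q;\IZ_p),\qquad
\widetilde E_k(Q)\cong\bigoplus_{p\in\calp}\widetilde E_{k+1}(Q;\IZ/p^\infty).
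\]
This turns the long exact sequences of the cone into those of~\cite{JL}. For
finite $X$, finite generation of the modules $\widetilde E^k(-;\IZ_p)$ and the
Artinian property of the groups $\widetilde E_k(-;\IZ/p^\infty)$ pass from the
spaces $BG_\sigma$ to $Q$ by~\eqref{eq:layers}. An Artinian abelian $p$-group
is a product of a finite group and some $(\IZ/p^\infty)^r$. The remaining
assertions of the two theorems now follow by the proof of
Theorem~\ref{the:Borel}.
\end{remark}


\section{Classifying spaces and centralizers}\label{sec:classifying}

Now let $X$ be acyclic as well, and let $(g)\in\con_p(G)$. Smith's theorem
says that for a finite $p$-group $P$ the fixed set of a finite-dimensional
$\IF_p$-acyclic $P$-$CW$-complex is
$\IF_p$-acyclic~\cite[Section~VII.10]{Brown}. So $X^g$ is $\IF_p$-acyclic, and
in particular non-empty.

\begin{lemma}\label{lem:centralizer}
Put $b_n=\dim_\IQ H^n(C_g\backslash X^g;\IQ)$.
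\begin{enumerate}
\item The $\IZ_p$-module $H^n(BC_g;\IZ_p)$ is finitely generated of rank
$b_n$.
\item We have $b_n\le\dim_\IQ H^n(BC_g;\IQ)$, with equality if and only if
$H_n(BC_g;\IZ_{(p)})$ is finitely generated over $\IZ_{(p)}$. Equality holds
if $X^g$ is $\IQ$-acyclic.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $W=EC_g\times_{C_g}X^g$. Since $X^g$ is a finite proper
$C_g$-$CW$-complex, induction over its cells shows that $H_n(W)$ is finitely
generated and that $W\to C_g\backslash X^g$ is a rational homology
equivalence. So $H_n(W)$ has rank $b_n$.

The bundle $u\colon W\to BC_g$ has fibre $X^g$ and is therefore an
$\IF_p$-homology equivalence. Hence its relative homology groups
$V_n=H_n(u;\IZ_{(p)})$ are $\IQ$-vector spaces. As
$\hom(\IQ,\IZ_p)=\ext(\IQ,\IZ_p)=0$, the map $u$ induces an isomorphism on
$H^*(-;\IZ_p)$. This proves~(1).

A $\IQ$-vector space maps trivially to every finitely generated
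$\IZ_{(p)}$-module, so the sequence
\[
0\to H_n(W;\IZ_{(p)})\to H_n(BC_g;\IZ_{(p)})\to V_n\to0
\]
is exact. It gives the inequality in~(2), and shows that equality and finite
generation are both equivalent to $V_n=0$. If $X^g$ is $\IQ$-acyclic, then $u$
is a rational homology equivalence and $V_n=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{the:main}]
Every element of prime order has a fixed point, so $\calp(G)=\calp(X)$.
Lemma~\ref{lem:centralizer}~(1) gives $r_p^k(G)=r_p^k(X)$. The bundle
$EG\times_GX\to BG$ has acyclic fibre. It is thus a homology equivalence, and
induces isomorphisms on $K^*$ and $K_*$.
Assertions~\eqref{main:coh}--\eqref{main:inv} now follow from
Theorem~\ref{the:Borel}. Assertion~\eqref{main:rho} follows from
Lemma~\ref{lem:centralizer}~(2). For its last claim take $X=\uE G$, which is
allowed because neither $r_p^k(G)$ nor $\rho_p^k(G)$ depends on $X$.
\end{proof}


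\section{An example}\label{sec:example}

We prove Theorem~\ref{the:example}. The group is a variant of the kernels of
Bestvina and Brady~\cite{BB}. Extending such kernels by symmetries of the
defining complex is an idea of Leary and Nucinkis~\cite{LN}, see
also~\cite{Leary}. We use a coset complex as in~\cite{MMV} and compute
homology as in~\cite{LS}. The first step follows the method of Jones' converse
to Smith's theorem~\cite{Jones}.

Let $\Gamma=\langle t\rangle\times\langle g\rangle\cong\IZ\times\IZ/p$.

\begin{lemma}\label{lem:M}
There is a contractible flag complex $M$ with a cocompact simplicial
$\Gamma$-action such that $\langle t\rangle$ acts freely, the stabilizer of
each simplex fixes it pointwise, and $H_2(M^g)\cong\IZ[1/p]$.
\end{lemma}

\begin{proof}
Put $R=\IZ[t^{\pm1}]$, and let $\epsilon\colon\IZ\Gamma\to R$ be the
$R$-algebra map with $\epsilon(g)=1$. Attach a $2$-sphere to $\IR$ at every
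integer. Let $t$ act by translation and $g$ trivially, so that $\pi_2=H_2=R$.
Attach a $\langle t\rangle$-orbit of $3$-cells, fixed by $g$, along $1-pt$.
The resulting complex $F$ has $H_2(F)=R/(1-pt)\cong\IZ[1/p]$.

Next attach a free $\Gamma$-orbit of $3$-cells along $1\in R$. We obtain a
$2$-connected $3$-complex with
\[
\pi_3=H_3=\{(x,\lambda)\in R\oplus\IZ\Gamma\mid(1-pt)x+\epsilon(\lambda)=0\}.
\]
This module contains $z=\bigl(-1,\,1-t(1+g+\dots+g^{p-1})\bigr)$. The first
coordinate of $\mu z$ is $-\epsilon(\mu)$, and $\mu z=(0,\mu)$ if
$\epsilon(\mu)=0$. Hence $H_3$ is the free $\IZ\Gamma$-module on $z$.
Attaching a free orbit of $4$-cells along $z$ gives a contractible finite
$\Gamma$-$CW$-complex with $g$-fixed set $F$. By equivariant simplicial
approximation it is $\Gamma$-homotopy equivalent to a cocompact simplicial
$\Gamma$-complex. Let $M$ be the barycentric subdivision of the latter.
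\end{proof}

Let $A_M$ be the right-angled Artin group of $M$. It is generated by the
vertices, subject to the relations that adjacent vertices commute. A simplex
$\sigma$, possibly empty, generates a free abelian subgroup $\IZ^\sigma$. We
need two standard facts~\cite{Charney,CD}, which extend from finite flag
complexes to $M$ by taking directed unions.
\begin{itemize}
\item The universal cover $Y$ of the Salvetti complex is a CAT(0) cube
complex. It has one cube $(a,\sigma)$ for each $a\in A_M$ and each $\sigma$,
with vertices $a\prod_{v\in\tau}v$ for $\tau\subseteq\sigma$.
\item The realization $\cald^+$ of the poset of all cosets $a\IZ^\sigma$, the
modified Deligne complex, is contractible.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{the:example}]
Let $\chi\colon A_M\rtimes\Gamma\to\IZ$ send $t$ and all vertices to $1$, and
$g$ to $0$. Put $G=\ker\chi$. The group $A_M\rtimes\Gamma$ acts on $Y$ and
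$\cald^+$ through its action $(a\gamma)\cdot b=a\,\gamma(b)$ on $A_M$.

We first construct the finite proper complex. Let $\cald\subseteq\cald^+$ be
spanned by the cosets with $\sigma\ne\emptyset$. The omitted vertices $\{a\}$
are pairwise non-adjacent, and their links are homeomorphic to $M$. Thus
$\cald^+$ arises from $\cald$ by coning off contractible subcomplexes, and
$\cald$ is contractible.

Every simplex of $\cald$ is a translate of a chain
$\IZ^{\sigma_0}\subset\dots\subset\IZ^{\sigma_n}$, so there are finitely many
$A_M\rtimes\Gamma$-orbits of simplices. The stabilizer of this chain is
$\IZ^{\sigma_0}\times\Gamma_{\sigma_n}$, and $\chi$ maps it onto $\IZ$ because
$\sigma_0\ne\emptyset$. Hence $\cald$ is a finite $G$-$CW$-complex, and each
isotropy group $H$ is isomorphic to $\IZ^d$ or $\IZ^d\times\IZ/p$ for some
$d$. The product $\cald\times\uE G$ is built by attaching finitely many pieces
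$G/H\times\uE G\times D^n$, and
\[
G/H\times\uE G\cong G\times_H\uE G\simeq_G G\times_H\IR^d.
\]
By induction over these pieces, the contractible space $\cald\times\uE G$ is
$G$-homotopy equivalent to a finite proper $G$-$CW$-complex.

It remains to examine the centralizer of $g\in G$. We have
$C_g=\langle g\rangle\times U$, where
\[
U=\{a\,t^{-\chi(a)}\mid a\in A_M,\ g(a)=a\}.
\]
The fixed set $Y^g$ is convex, hence contractible. It consists of the cubes
$(a,\sigma)$ with $g(a)=a$ and $\sigma\subseteq M^g$. The group $U$ acts
freely on it, and the cubes $(1,\sigma)$ represent the orbits. Thus
$U\backslash Y^g$ is a model for $BU$ with one $(n+1)$-cell for each
$n$-simplex of $M^g$. For $v\in\sigma$ and $\tau=\sigma\setminus\{v\}$, the
two faces of $(1,\sigma)$ in the direction $v$ are $(1,\tau)$ and
$(v,\tau)=vt^{-1}\cdot(1,t\tau)$. So in degrees at least two the cellular
differential of $BU$ is $(t-1)\partial$, where $\partial$ is the simplicial
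differential of $M^g$.

Since $\langle t\rangle$ acts freely, $t-1$ is injective on the chains of
$M^g$. Writing $Z_2$ and $B_2$ for the $2$-cycles and $2$-boundaries of $M^g$,
we get a surjection
\[
H_3(BU)=Z_2/(t-1)B_2\longrightarrow Z_2/B_2\cong\IZ[1/p].
\]
Hence $H_3(BC_g;\IZ_{(p)})$ maps onto $\IQ$ and is not finitely generated over
$\IZ_{(p)}$. Theorem~\ref{the:main}~\eqref{main:rho} gives
$r_p^1(G)<\rho_p^1(G)$.
\end{proof}


\end{document}
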